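\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz,float}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip}
\newcommand{\vare}{\varepsilon}
\def\dd{\hbox{-}}

\title{Pyramids and Erd\H{o}s-Hajnal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ``pyramid'' consists of a triangle and three paths joining it to a common apex, such that any two of the paths induce a hole. Every pyramid contains a hole-with-hat, and Chudnovsky and Seymour showed that graphs with no hole-with-hat have cliques or stable sets of polynomial size.

We prove the same for graphs with no induced pyramid. Indeed, it is enough to exclude two pyramids, one with six vertices and one with seven. The resulting class includes all house-free graphs, all bull-free graphs and all graphs with no five-hole.
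\end{abstract}

\section{Introduction}

We work with finite simple graphs, and write $|G|$ for the number of vertices of $G$ and $\overline{G}$ for its complement. We say $G$ {\em contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and otherwise $G$ is {\em $H$-free}. A graph $H$ has the {\em Erd\H{o}s-Hajnal property} if, for some $\vare>0$, all $H$-free graphs $G$ have a clique or stable set of size at least $|G|^\vare$. Erd\H{o}s and Hajnal~\cite{EH} proposed:

\begin{thm}\label{conj}
{\bf Conjecture:} Every graph has the Erd\H{o}s-Hajnal property.
\end{thm}

A {\em hole} is an induced cycle with at least four vertices. A {\em hat} for it is a further vertex whose neighbours in the hole are precisely the two ends of one edge. The hole and hat together form a {\em hole-with-hat}, called a {\em house} if the hole has length four. Chudnovsky and Seymour~\cite{hats} proved:

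\begin{thm}\label{hats}
For some $\vare>0$, every graph $G$ that contains no hole-with-hat has a clique or stable set of size at least $|G|^\vare$.
\end{thm}

A {\em pyramid} is formed by a triangle $b_1b_2b_3$, a vertex $a$ (the {\em apex}), and paths $P_i$ from $a$ to $b_i$ for $i=1,2,3$, with no other edges. The paths are pairwise disjoint except for $a$, each has length at least one, and at most one has length one. If $P_3$ has length at least two, then $V(P_1\cup P_2)$ induces a hole with hat $b_3$. So every pyramid contains a hole-with-hat, and our main result strengthens \ref{hats}:

\begin{thm}\label{pyramid}
For some $\vare>0$, every graph $G$ that contains no pyramid has a clique or stable set of size at least $|G|^\vare$.
\end{thm}

Only two pyramids need to be excluded. Let $\Pi$ be the pyramid whose paths have lengths $1,2,2$, and let $\Pi'$ be the one whose paths have lengths $1,2,3$.

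\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.8]
\tikzstyle{every node}=[inner sep=1.5pt,fill=black,circle,draw]
\node (a) at (0,2) {};
\node (b1) at (0,-0.2) {};
\node (b2) at (-1.2,-1) {};
\node (b3) at (1.2,-1) {};
\node (m2) at (-1.2,0.6) {};
\node (m3) at (1.2,0.6) {};
\draw (b1)--(b2)--(b3)--(b1)--(a)--(m2)--(b2);
\draw (a)--(m3)--(b3);
\node (A) at (5,2) {};
\node (B1) at (5,-0.2) {};
\node (B2) at (3.8,-1) {};
\node (B3) at (6.2,-1) {};
\node (M2) at (3.8,0.6) {};
\node (M3) at (6.2,1.1) {};
\node (M4) at (6.2,0.05) {};
\draw (B1)--(B2)--(B3)--(B1)--(A)--(M2)--(B2);
\draw (A)--(M3)--(M4)--(B3);
\end{tikzpicture}
\caption{The pyramids $\Pi$ and $\Pi'$.}
\end{figure}

\begin{thm}\label{main}
For some $\vare>0$, every graph $G$ that contains neither $\Pi$ nor $\Pi'$ has a clique or stable set of size at least $|G|^\vare$.
\end{thm}

The closest earlier results are the following.
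\begin{itemize}
\item The bull (a triangle with pendant edges at two of its vertices) has the Erd\H{o}s-Hajnal property, by a theorem of Chudnovsky and Safra~\cite{bull}.
\item So does the five-cycle $C_5$, by a theorem of Chudnovsky, Scott, Seymour and Spirkl~\cite{C5}. They also extended \ref{hats} to graphs that contain neither $\Pi$ nor $\overline{\Pi}$.
\item So does the house, by a theorem of Nguyen, Scott and Seymour~\cite{P5}. This too extends \ref{hats}.
\item So does every path, as shown independently by Nguyen~\cite{nguyen} and by Huang, Zhou and Zhou~\cite{HZZ}. Some further graphs with vertices of degree one are handled in~\cite{HJZ,nguyen,TN}.
\end{itemize}
Each of $\Pi,\Pi'$ contains the bull, the five-cycle and the house, so \ref{main} is a common generalization of the theorems for these three graphs. (Our proof uses the theorem for $C_5$, but not the other two.) On the other hand, pyramid-free graphs can contain holes-with-hats of every length and every perfect graph, and none of the results above covers them.

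One would like to exclude $\Pi$ alone. The graph $\Pi$ is a five-hole together with a vertex adjacent just to the ends of one edge and to the opposite vertex, so $\overline{\Pi}$ is the five-hole with a hat. Thus the question is whether the five-hole with a hat has the Erd\H{o}s-Hajnal property. We have not been able to decide this. The exclusion of $\Pi'$ is used only once, in \ref{local}.

Here is an outline of the proof. As in~\cite{P5}, there are two stages. The first finds, for every $k$, a family of $k$ disjoint sets of size at least $|G|/k^{O(1)}$, any two of which are almost complete or almost anticomplete to each other. (This is called being ``weakly nice'' in~\cite{P5}.) The argument of~\cite{P5} uses nonneighbours of a vertex $s$ to cut the neighbourhood of $s$ into pieces, and shows that if two pieces interact in a nontrivial way then there is a house.

For us, houses are allowed. But if the cutting vertices have a common neighbour $a$, the house extends to $\Pi$ or $\Pi'$. So either the neighbours of some $a$ cut out many pieces, and we can use these; or, for every $a$, the neighbours of $a$ see essentially only one small part of the neighbourhood of $s$. In the second case we sort the nonneighbours of $s$ by what they see. If enough of them see anything, this gives many large sets with almost no edges between them. This dichotomy, in section 3, is the main new step.

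In the second stage we show that no vertex has a small but nonzero number of neighbours in each of fifteen sets arranged like a blown-up five-cycle. Together with the theorem for $C_5$, this lets us finish by the iterative sparsification method of~\cite{P5}. The idea of excluding a graph built by substitution from the pattern formed by the sets also appears in~\cite{HZZ}, within the framework of~\cite{HJZ}. There the dense pairs are complete, while here they need not be.

\section{Combs and pyramids}

Let us call $G$ {\em tidy} if at least one of $G,\overline{G}$ contains neither $\Pi$ nor $\Pi'$. Complements and induced subgraphs of tidy graphs are tidy. If $G$ is tidy, then either $G$ contains neither $\Pi$ nor $\Pi'$, or $G$ contains no five-hole with a hat. We will prove \ref{main} for all tidy graphs.

The set of neighbours of $v$ is $N(v)$, and for a set $X$, $N(X)$ is the set of vertices with a neighbour in $X$. Disjoint sets $A,B$ are {\em complete} to each other if all edges between them are present, and {\em anticomplete} if none is. A vertex outside $A$ is {\em mixed} on $A$ if it has both a neighbour and a nonneighbour in $A$. The {\em anticomponents} of $A$ are the vertex sets of the components of $\overline{G}[A]$. A vertex that is mixed on an anticomponent is mixed on some nonadjacent pair of vertices in it.

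A {\em blockade} is a sequence of pairwise disjoint nonempty sets of vertices, its {\em blocks}. Its {\em length} is the number of blocks, and its {\em width} is the size of the smallest block. The {\em density} between blocks $A,B$ is the number of edges between them divided by $|A||B|$. A blockade is {\em $x$-pure} if the density between any two blocks is at most $x$ or at least $1-x$. This notion is the same in $G$ and in $\overline{G}$.

\begin{thm}\label{local}
Let $G$ be tidy, let $s,a$ be distinct nonadjacent vertices, and let $t,t'\in N(a)\setminus N(s)$. Let $b,c,u\in N(s)\setminus N(a)$, where $b,c$ are adjacent to $t$ and not to $t'$, and $u$ is adjacent to $t'$ and not to $t$. If $b,c$ are nonadjacent, then $u$ is not mixed on $\{b,c\}$.
\end{thm}
\Proof
Suppose that $u$ is adjacent to $b$ and not to $c$.

If $t,t'$ are adjacent, then the triangle $bsu$ and the paths $t\dd b$, $t\dd c\dd s$ and $t\dd t'\dd u$ form an induced copy of $\Pi$. Also, $s\dd c\dd t\dd t'\dd u\dd s$ is a five-hole with hat $a$.

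If $t,t'$ are nonadjacent, then the triangle $bsu$ and the paths $t\dd b$, $t\dd c\dd s$ and $t\dd a\dd t'\dd u$ form an induced copy of $\Pi'$. Also, $a\dd t\dd b\dd u\dd t'\dd a$ is a five-hole with hat $s$.

In either case $G$ is not tidy, a contradiction.~\bbox

The configuration in the next result is a ``comb'' in the sense of~\cite{C5}. The passage to anticomponents follows~\cite{P5}.

\begin{thm}\label{comb}
Let $G$ be tidy, let $s,a$ be distinct nonadjacent vertices, and let $t_1,\ldots,t_k\in N(a)\setminus N(s)$. Let $B_1,\ldots,B_k\subseteq N(s)\setminus N(a)$ each have size at least $w>0$, where $t_i$ is complete to $B_i$ and anticomplete to $B_j$ for all $j\ne i$. Then $G$ has a $0$-pure blockade of length $k$ and width at least $w/(2k)$.
\end{thm}
\Proof
Suppose that all anticomponents of some $B_i$ have size less than $w/(2k)$. Collecting them greedily, we obtain $k$ disjoint unions of anticomponents, each of size at least $w/(2k)$ and less than $w/k$. These sets are pairwise complete, and form the required blockade.

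So we may choose, for each $i$, an anticomponent $C_i$ of $B_i$ with $|C_i|\ge w/(2k)$. Let $i\ne j$. By \ref{local}, no vertex of $C_j$ is mixed on $C_i$, and no vertex of $C_i$ is mixed on $C_j$. Hence $C_i,C_j$ are complete or anticomplete to each other, and $(C_1,\ldots,C_k)$ is the required blockade.~\bbox

\section{Finding a nearly pure blockade}

Let $0<x\le 1/2$. A blockade in $G$ is {\em $x$-useful} if it is $x$-pure, its length $k$ is at least two, and its width is at least $\max(k^{-100},x^{100})|G|$. In this section we show that sparse tidy graphs have such blockades.

For $\rho>0$, a pair $(A,B)$ of disjoint subsets of $V(G)$ is {\em $\rho$-light} if
\begin{itemize}
\item some vertex $s\notin A\cup B$ is complete to $B$ and anticomplete to $A$;
\item $|B|\ge \rho^3|G|$; and
\item each vertex of $A$ has at most $\rho|B|$ neighbours in $B$.
\end{itemize}
First we show that the neighbours in $A$ of any one vertex of $A$ see essentially only a small part of $B$.

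\begin{thm}\label{cover}
Let $0<x\le\rho\le 2^{-16}$, let $G$ be a tidy graph with no $x$-useful blockade, and let $(A,B)$ be $\rho$-light. For each $a\in A$ there is a set $E(a)$ with $N(a)\cap B\subseteq E(a)\subseteq B$ and $|E(a)|\le 2\rho^{1/2}|B|$, such that every vertex in $N(a)\cap A$ has at most $x^8|B|$ neighbours in $B\setminus E(a)$.
\end{thm}
\Proof
Put $\sigma_i=\rho^{2^i}$ for $i\ge 0$. We construct subsets $E_0\subseteq E_1\subseteq\cdots$ of $B$ such that every vertex in $N(a)\cap A$ has at most $\sigma_i|B|$ neighbours in $B\setminus E_i$, and
$$|E_{i+1}\setminus E_i|\le \sigma_i^{1/2}|B|.$$
We start with $E_0=N(a)\cap B$, and stop at the first $i$ with $\sigma_i\le x^8$. The last set can then be taken as $E(a)$, since its size is at most
$$(\rho+\rho^{1/2}+\rho+\rho^2+\rho^4+\cdots)|B|\le 2\rho^{1/2}|B|.$$

Suppose that $E_i$ has been constructed, and $\sigma=\sigma_i>x^8$. Choose $T\subseteq N(a)\cap A$ to maximize
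$$|N(T)\cap (B\setminus E_i)|-\sigma^2|B||T|,$$
and let $E_{i+1}=E_i\cup (N(T)\cap B)$. Adding a vertex to $T$ does not increase this quantity, so every vertex in $N(a)\cap A$ has at most $\sigma^2|B|$ neighbours in $B\setminus E_{i+1}$. Nor does removing a vertex increase it, so each $t\in T$ has at least $\sigma^2|B|\ge\sigma^5|G|$ neighbours in $B\setminus E_i$ that are adjacent to no other member of $T$.

Let $k=\lceil\sigma^{-1/2}\rceil$. If $|T|\ge k$, then \ref{comb} gives a $0$-pure blockade of length $k$ and width at least $\sigma^5|G|/(2k)\ge\sigma^6|G|$. This is $x$-useful, because $\sigma^6\ge\max(k^{-12},x^{48})$, a contradiction. Thus $|T|<\sigma^{-1/2}$, and so
$$|E_{i+1}\setminus E_i|\le |T|\cdot\sigma|B|\le\sigma^{1/2}|B|,$$
as required.~\bbox

We use this to replace $\rho$ by $\rho^2$ at little cost.

\begin{thm}\label{square}
Under the hypotheses of \ref{cover}, there is a $\rho^2$-light pair $(A',B')$ with $A'\subseteq A$ and $B'\subseteq B$, such that $|A\setminus A'|\le\rho^{1/8}|G|$ and $|B\setminus B'|\le \rho^{1/8}|B|$.
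\end{thm}
\Proof
Let $n=|G|$, and take the sets $E(a)$ given by \ref{cover}. For $b\in B$, let $U(b)$ be the set of all $a\in A$ with $b\in E(a)$. Thus $N(b)\cap A\subseteq U(b)$. Let $e(b)$ be the number of ordered pairs $(t,a)$ of adjacent vertices with $t\in N(b)\cap A$ and $a\in A\setminus U(b)$. By \ref{cover},
$$\sum_{b\in B}|U(b)|\le 2\rho^{1/2}n|B|\qquad\text{and}\qquad \sum_{b\in B}e(b)\le x^8n^2|B|.$$
Let $B'$ be the set of all $b\in B$ with $|U(b)|\le\rho^{1/4}n$ and $e(b)\le \rho^{-1/4}x^8n^2$. Then
$$|B\setminus B'|\le 3\rho^{1/4}|B|\le\rho^{1/8}|B|,$$
and in particular $|B'|\ge|B|/2\ge\rho^6n$. Let $A'$ be the set of vertices in $A$ with at most $\rho^2|B'|$ neighbours in $B'$. The pair $(A',B')$ is $\rho^2$-light, so we may suppose for a contradiction that $|A\setminus A'|>\rho^{1/8}n$.

Let $k=\lceil\rho^{-1/8}/2\rceil$; thus $k\ge\rho^{-1/16}\ge 2$. We choose $b_1,\ldots,b_k\in B'$ in turn. Given $b_1,\ldots,b_{i-1}$, let
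$$R_i=(A\setminus A')\setminus (U(b_1)\cup\cdots\cup U(b_{i-1})).$$
Then $|R_i|\ge\rho^{1/8}n-(k-1)\rho^{1/4}n\ge\rho^{1/8}n/2$. Each vertex of $R_i$ has more than $\rho^2|B'|$ neighbours in $B'$. So we can choose $b_i\in B'$ such that the set $X_i=N(b_i)\cap R_i$ has size at least $\rho^2|R_i|\ge\rho^3n$.

Let $i<j$. Since $X_i\subseteq U(b_i)$ and $X_j\cap U(b_i)=\emptyset$, the sets $X_i,X_j$ are disjoint, and there are at most $e(b_i)$ edges between them. Hence the density between them is at most
$$\frac{\rho^{-1/4}x^8n^2}{\rho^6n^2}\le \rho^{-7}x^8\le x.$$
Since $\rho^3\ge\max(k^{-48},x^3)$, the blockade $(X_1,\ldots,X_k)$ is $x$-useful, a contradiction.~\bbox

A graph $G$ is {\em $y$-sparse} if its maximum degree is at most $y|G|$, and {\em $y$-restricted} if $G$ or $\overline{G}$ is $y$-sparse.

\begin{thm}\label{sparse}
Let $0<x\le 1/2$. Every $2^{-64}$-sparse tidy graph with at least two vertices has an $x$-useful blockade.
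\end{thm}
\Proof
Suppose that $G$ is a counterexample, and let $n=|G|$. Then $n\ge 10$, since otherwise two singletons would form an $x$-useful blockade.

\claim{1}{Let $W\subseteq V(G)$ with $|W|\ge n/2$, and let $G[W]$ have maximum degree $yn$. Then $y>x/5$, and there are disjoint $A,B\subseteq W$ with $|B|\ge yn/2$ and $|W\setminus A|\le 4y^{1/16}n$, such that each vertex of $A$ has at most $x|B|$ neighbours in $B$.}

We can split $W$ into two sets each of size at least $n/5$. If $y\le x/5$, these form an $x$-useful blockade. So $y>x/5$, and in particular $yn\ge 1$.

Let $s$ have degree $yn$ in $G[W]$, and let $B_0=N(s)\cap W$ and $\rho_0=y^{1/2}$. Let $A_0$ be the set of vertices in $W\setminus(B_0\cup\{s\})$ with at most $\rho_0|B_0|$ neighbours in $B_0$. Each vertex of $B_0$ has at most $yn$ neighbours in $W$, so at most $y^{1/2}n$ vertices of $W$ have more than $\rho_0|B_0|$ neighbours in $B_0$. Hence
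$$|W\setminus A_0|\le 1+yn+y^{1/2}n\le 3y^{1/2}n,$$
and $(A_0,B_0)$ is $\rho_0$-light.

Put $\rho_j=\rho_0^{2^j}$. As long as $\rho_j\ge x$, apply \ref{square} to the $\rho_j$-light pair $(A_j,B_j)$ to obtain a $\rho_{j+1}$-light pair $(A_{j+1},B_{j+1})$. Let $(A,B)$ be the last pair. Then each vertex of $A$ has at most $x|B|$ neighbours in $B$. Since $\sum_{j\ge 0}\rho_j^{1/8}\le 2y^{1/16}\le 1/8$, we have $|B|\ge yn/2$ and
$$|W\setminus A|\le (3y^{1/2}+2y^{1/16})n\le 4y^{1/16}n.$$
Thus (1) holds.

\medskip

Let $W_1=V(G)$. While $|W_i|\ge n/2$, apply (1) to $W_i$, write $y_i,W_{i+1},X_i$ for the resulting $y,A,B$, and continue. The process stops because each $X_i$ is nonempty. We have $2^{-64}\ge y_1\ge y_2\ge\cdots$, and $\sum_i 4y_i^{1/16}>1/2$.

Since $y_1^{1/16}\le 1/16$ and $\sum_{k\ge1}k^{-2}<2$, there exists $k\ge 2$ with $y_k^{1/16}\ge k^{-2}/16$. The blockade $(X_1,\ldots,X_k)$ is $x$-pure, and its width is at least $y_kn/2$. Moreover,
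$$y_k/2\ge 2^{-65}k^{-32}\ge k^{-97}\qquad\text{and}\qquad y_k/2\ge x/10\ge x^5.$$
So this blockade is $x$-useful, a contradiction.~\bbox

To remove the sparsity hypothesis we use R\"odl's theorem~\cite{rodl}:

\begin{thm}\label{rodl}
For every graph $H$ and all $y>0$, there exists $\delta>0$ such that every $H$-free graph $G$ has a $y$-restricted induced subgraph with at least $\delta|G|$ vertices.
\end{thm}

This applies to tidy graphs, since either the graph or its complement is $\Pi$-free.

\begin{thm}\label{step}
There is an integer $d\ge1$ with the following property. If $0<x\le 1/2$ and $G$ is tidy with $|G|\ge 2$, then $G$ has an $x$-pure blockade of some length $k\ge2$ and width at least $\max(k^{-d},x^d)|G|$.
\end{thm}
\Proof
Take $\delta$ from \ref{rodl} with $H=\Pi$ and $y=2^{-64}$, and choose $d\ge 100$ with $2^{100-d}\le\delta$. Let $F$ be a $2^{-64}$-restricted induced subgraph of $G$ with $|F|\ge\delta|G|$. If $|F|=1$, then $2^{-d}|G|\le 1$ and any two singletons will do. Otherwise apply \ref{sparse} to $F$ or $\overline{F}$. The blockade obtained has the required width, since $\delta\max(k^{-100},x^{100})\ge\max(k^{-d},x^d)$.~\bbox

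\section{Blockades of prescribed length}

We have no control over the length of the blockade in \ref{step}. Following the ``layout'' argument of~\cite{P5}, we obtain any prescribed length by splitting blocks repeatedly.

Let $P$ be a graph, and let $(B_v:v\in V(P))$ be a blockade whose blocks all have the same size $w$. We say it {\em follows $P$ with error $\theta$} if for all distinct $u,v\in V(P)$, each vertex of $B_u$ has at most $\theta w$ nonneighbours in $B_v$ when $uv\in E(P)$, and at most $\theta w$ neighbours in $B_v$ when $uv\notin E(P)$.

\begin{thm}\label{long}
There is an integer $D\ge 1$ with the following property. If $k\ge2$ is an integer and $G$ is tidy with $|G|\ge k^D$, then $G$ has a blockade of length $k$, with all blocks of the same size $w\ge|G|/k^D$, that follows some graph with error $1/k$.
\end{thm}
\Proof
Take $d$ from \ref{step}, and let $D=4d^2+7d+2$. Put $n=|G|$ and $x=k^{-4d-6}$.

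\claim{1}{$G$ has a $k^{-6}$-pure blockade of length $k$ and width at least $k^{2-D}n$.}

Choose a family $\mathcal{B}$ of pairwise disjoint subsets of $V(G)$, with as many members as possible, such that:
\begin{itemize}
\item each member has size at least $k^{-2d}n$;
\item $\sum_{B\in\mathcal{B}}|B|^{1/d}\ge n^{1/d}$; and
\item between any two members there are at most $xn^2$ edges or at most $xn^2$ nonedges.
\end{itemize}
(The family $\{V(G)\}$ satisfies these conditions.) If $|\mathcal{B}|\ge k$, any $k$ members satisfy (1), since $xk^{4d}=k^{-6}$.

Otherwise some $B\in\mathcal{B}$ has size at least $k^{-d}n\ge2$. By \ref{step}, $G[B]$ has an $x$-pure blockade of some length $\ell\ge 2$ and width at least $\max(\ell^{-d},x^d)|B|$. If $\ell<k$, then replacing $B$ by these $\ell$ blocks preserves all three conditions, contrary to the choice of $\mathcal{B}$. So $\ell\ge k$, and any $k$ of these blocks satisfy (1), since $x^d|B|\ge k^{2-D}n$. Thus (1) holds.

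\medskip

Let $(C_1,\ldots,C_k)$ be as in (1). Define $P$ on $\{1,\ldots,k\}$ by making $i,j$ adjacent when the density between $C_i,C_j$ is at least $1-k^{-6}$. For $i\ne j$, call a pair of vertices $u\in C_i$ and $v\in C_j$ {\em wrong} if their adjacency in $G$ differs from that of $i,j$ in $P$.

Let $w=\lfloor k^{2-D}n/2\rfloor$; then $w\ge k^{2-D}n/4\ge n/k^D$. Choose a $2w$-element subset $C_i'$ of each $C_i$, uniformly and independently. The expected number of wrong pairs within their union is at most $\binom{k}{2}k^{-6}(2w)^2\le 2k^{-4}w^2$; fix a choice with at most this many. Then at most $4k^{-3}w\le w$ vertices lie in more than $w/k$ of these pairs. Choosing $w$ of the other vertices from each $C_i'$ gives the required blockade.~\bbox

\section{Five-cycles of blocks}

In this section we deduce \ref{main} from \ref{long}. Let $J$ be the graph with fifteen vertices $p_i,q_i,r_i$ $(1\le i\le 5)$ and the following edges: $p_i$ is adjacent to $q_i$, and $\{p_i,q_i,r_i\}$ is complete to $\{p_{i+1},q_{i+1},r_{i+1}\}$, for each $i$ modulo five.

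\begin{thm}\label{touch}
Let $G$ be tidy, and let $(B_v:v\in V(J))$ be a blockade in $G$, with blocks of size $w$, that follows $J$ with error $1/12$. Then no vertex outside the blocks has at least one and at most $w/2$ neighbours in every block.
\end{thm}
\Proof
Suppose that $z$ is such a vertex, and for $1\le i\le5$ let $x_i\in B_{p_i}$ be adjacent to $z$.

Suppose we are given some of $x_1,\ldots,x_5$, and some vertices $v$ of $J$ whose blocks do not contain the given $x_i$, with at most six vertices in all. Then we can choose a {\em representative} $\hat v\in B_v$ for each such $v$, nonadjacent to $z$, so that its adjacency to the given $x_i$ and to the other representatives agrees with $J$. Indeed, if we choose them one at a time, at most $w/2+5w/12<w$ vertices are ruled out at each step. We make a fresh choice in each application below.

\claim{1}{$G$ contains a five-hole with a hat.}

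If $x_1,x_2$ are adjacent, then $x_1\dd x_2\dd \hat p_3\dd \hat p_4\dd \hat p_5\dd x_1$ is a five-hole with hat $z$. If not, then $x_1\dd \hat q_2\dd \hat p_3\dd \hat p_4\dd \hat p_5\dd x_1$ is a five-hole with hat $x_2$. Thus (1) holds.

\claim{2}{$G$ contains $\Pi$.}

Suppose not. If $x_1,x_2$ are nonadjacent, then the triangle $\hat q_1x_1\hat r_2$ and the paths
$$x_2\dd \hat q_1,\qquad x_2\dd z\dd x_1,\qquad x_2\dd \hat r_1\dd \hat r_2$$
form an induced copy of $\Pi$. So $x_1,x_2$ are adjacent.

If $x_1,x_4$ are adjacent, then $\hat r_1\dd \hat p_2\dd \hat p_3\dd x_4\dd \hat p_5\dd \hat r_1$ is a five-hole, and the neighbours of $x_1$ in it are $x_4,\hat p_5$ and $\hat p_2$. This is a copy of $\Pi$. So $x_1,x_4$ are nonadjacent, and by symmetry so are $x_2,x_4$.

Now $x_1\dd x_2\dd \hat p_3\dd x_4\dd \hat p_5\dd x_1$ is a five-hole, and the neighbours of $z$ in it are $x_1,x_2$ and $x_4$. Again this is a copy of $\Pi$. Thus (2) holds.

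\medskip

Together, (1) and (2) contradict that $G$ is tidy.~\bbox

We need two more results, the first due to Chudnovsky, Scott, Seymour and Spirkl~\cite{C5}, and the second to Alon, Pach and Solymosi~\cite{APS}. To {\em substitute} $H_2$ for a vertex $v$ of $H_1$ is to replace $v$ by a copy of $H_2$, all of whose vertices are joined to the neighbours of $v$.

\begin{thm}\label{C5}
$C_5$ has the Erd\H{o}s-Hajnal property.
\end{thm}

\begin{thm}\label{APS}
If $H_1,H_2$ have the Erd\H{o}s-Hajnal property, so does any graph obtained by substituting $H_2$ for a vertex of $H_1$.
\end{thm}

The graph $J$ can be built from $C_5$ by repeatedly substituting two-vertex graphs, and these trivially have the Erd\H{o}s-Hajnal property. Hence there is an integer $h\ge1$ such that, for all integers $m\ge 1$, every $J$-free graph with at least $m^h$ vertices has a clique or stable set of size $m$. Take $D$ from \ref{long}, and for the rest of the paper let $c=(4h+2)D$.

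\begin{thm}\label{isolate}
Let $0<y\le 1/4$, and let $G$ be tidy and $y$-sparse, with $|G|\ge y^{-c}$. Then either
\begin{itemize}
\item $G$ has a $y^3$-restricted induced subgraph with at least $y^c|G|$ vertices; or
\item there exists $X\subseteq V(G)$ with $|X|\ge y^c|G|$ and $|X\cup N(X)|\le 4y|G|$.
\end{itemize}
\end{thm}
\Proof
Let $m=\lceil 2y^{-3}\rceil$ and $k=\lceil m^h/y\rceil$. Then $m\le y^{-4}$ and $12\le m\le k\le y^{-4h-2}$. By \ref{long}, there is a blockade $(B_1,\ldots,B_k)$, with blocks of size $w\ge y^c|G|$, that follows some graph $P$ with error $1/k$.

Suppose that $P$ has a clique or stable set of size $m$, and let $F$ be the subgraph induced on the union of the corresponding blocks. One of $F,\overline{F}$ has maximum degree at most $w+mw/k\le 2w\le y^3|F|$, and so the first outcome holds. We may therefore assume that $P$ has no such set.

For each $z\in V(G)$, let $I(z)$ be the set of all $i$ such that $z\notin B_i$ and $1\le|N(z)\cap B_i|\le w/2$. By \ref{touch}, $P[I(z)]$ is $J$-free, and so $|I(z)|<m^h\le yk$. Consequently some $i$ belongs to $I(z)$ for at most $y|G|$ vertices $z$. Since $G$ is $y$-sparse, at most $2y|G|$ vertices have more than $w/2$ neighbours in $B_i$. Finally, $|B_i|\le|G|/k\le y|G|$. So the second outcome holds with $X=B_i$.~\bbox

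\begin{thm}\label{iterate}
Let $0<y\le 2^{-8}$, and let $G$ be tidy and $y$-restricted, with $|G|\ge y^{-c}$. Then either
\begin{itemize}
\item $G$ has a $y^2$-restricted induced subgraph with at least $y^c|G|$ vertices; or
\item $G$ has a blockade of length at least $y^{-1/2}$ and width at least $y^c|G|$, whose blocks are pairwise complete or pairwise anticomplete.
\end{itemize}
\end{thm}
\Proof
By taking complements we may assume that $G$ is $y$-sparse. Suppose that the first outcome fails. Let $W\subseteq V(G)$ with $|W|\ge|G|/2$. Then $G[W]$ is $2y$-sparse and $|W|\ge(2y)^{-c}$. Also $(2y)^3\le y^2$ and $(2y)^c|W|\ge y^c|G|$. So by \ref{isolate}, applied to $G[W]$ with $2y$ in place of $y$, there exists $X\subseteq W$ with $|X|\ge y^c|G|$ such that at most $8y|G|$ vertices of $W$ belong to $X\cup N(X)$.

Starting with $W=V(G)$, choose such a set $X$, remove $X\cup N(X)$ from $W$, and repeat until $|W|<|G|/2$. The sets chosen are pairwise disjoint and anticomplete, and there are at least $1/(16y)\ge y^{-1/2}$ of them.~\bbox

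Let $\alpha(G)$ and $\omega(G)$ be the sizes of the largest stable set and the largest clique of $G$. The following implies \ref{main}, with $\vare=\tau/2$, and hence \ref{pyramid}.

\begin{thm}\label{final}
There exists $\tau>0$ such that $\alpha(G)\omega(G)\ge|G|^\tau$ for every tidy graph $G$.
\end{thm}
\Proof
Take $\delta$ from \ref{rodl} with $H=\Pi$ and $y=2^{-8}$. Choose an integer $b\ge c$ with $2^{-8b}\le\delta$, and let $\tau=1/(16b)$. We use induction on $n=|G|$. The result is clear for $n\le 1$, and $\alpha(G)\omega(G)\ge2$ when $n\ge2$, so we may assume that $n>2^{16b}$.

Consider the numbers $y$ in the sequence $2^{-8},2^{-16},2^{-32},\ldots$ such that $y\ge n^{-1/(2b)}$ and $G$ has a $y$-restricted induced subgraph $F$ with $|F|\ge y^bn$. The number $2^{-8}$ qualifies, by the choice of $\delta$. Take the smallest such $y$, and a corresponding $F$. Since $|F|\ge y^bn\ge y^{-b}\ge y^{-c}$, we may apply \ref{iterate} to $F$.

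Suppose that its first outcome holds. Then $G$ has a $y^2$-restricted induced subgraph with at least $y^{2b}n$ vertices, so $y^2<n^{-1/(2b)}$ by the minimality of $y$. Since $F$ is $y$-restricted and $|F|\ge 1/y$, a greedy choice gives a clique or stable set of size at least
$$\frac{|F|}{y|F|+1}\ge\frac{1}{2y}\ge y^{-1/2}>n^{1/(8b)}\ge n^\tau,$$
as required.

Now suppose that the second outcome holds, with blocks $X_1,\ldots,X_k$. Thus $k\ge y^{-1/2}$ and $y^{2b}n\le|X_i|<n$ for each $i$. By taking complements we may assume that the blocks are pairwise anticomplete. Then $\alpha(G)\ge\sum_i\alpha(G[X_i])$, and the inductive hypothesis gives
$$\alpha(G)\omega(G)\ge\sum_{i=1}^k\alpha(G[X_i])\,\omega(G[X_i])\ge y^{-1/2}(y^{2b}n)^\tau\ge n^\tau,$$
since $2b\tau\le1/2$. This completes the induction.~\bbox

\end{document}
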